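\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\zz}{\mathbb Z}\newcommand{\rr}{\mathbb R}\newcommand{\cc}{\mathbb C}
\newcommand{\bT}{\mathbf T}\newcommand{\bF}{\mathbf F}
\newcommand{\bE}{\mathbf E}\newcommand{\bB}{\mathbf B}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Symp}{Symp}\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Elliptic twists on a blown-up ruled surface]
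{Elliptic twists and symplectic mapping classes of the blown-up elliptic ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symplectic form on the one-point blow-up of $T^2\times S^2$, we show that
elliptic twists generate the group of smoothly trivial symplectic mapping classes.
This group is trivial exactly when $c_1\cdot[\omega]>0$. Otherwise it contains a
non-abelian free group, and its abelianization is free abelian of rank $5$, $21$ or
$\infty$, according to explicit inequalities on $[\omega]$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

For a closed symplectic $4$-manifold $(X,\omega)$ put
\[
\Gamma(X,\omega)=\ker\big(\pi_0\Symp(X,\omega)\to\pi_0\Diff(X)\big).
\]
The classical elements of this group are Seidel's squared Dehn twists along
Lagrangian spheres \cite{Se}. Shevchishin and Smirnov \cite{SS} found others, the
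\emph{elliptic twists}, which appear when the area of a $(-1)$-torus class becomes
non-positive. Their main theorem says that
\[
Z=(T^2\times S^2)\,\#\,\overline{\mathbb{CP}^2}\;\cong\;
(T^2\,\tilde\times\,S^2)\,\#\,\overline{\mathbb{CP}^2}
\]
carries a symplectic form with three elliptic twists of infinite order. It does not
say for which forms $\Gamma(Z,\omega)$ is non-trivial, whether twists generate it, or
how large it is. Buse and Li \cite{BL1,BL2} have since proved stability theorems for
symplectomorphism groups of blown-up ruled surfaces whose base is large compared with
the fiber. Non-trivial elliptic twists occur in the opposite regime.

We treat all symplectic forms on $Z$, including the non-K\"ahler ones of Cascini and
Panov \cite{CP}. Let $\bT,\bF,\bE$ be the classes of $T^2\times\mathrm{pt}$, of
$\mathrm{pt}\times S^2$ and of the exceptional sphere. By \cite{LL}, after a
diffeomorphism and a rescaling, any symplectic form on $Z$ has $c_1=2\bT-\bE$ and
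\begin{equation}\label{cone}
\omega(\bF)=1,\quad \omega(\bT)=\mu,\quad \omega(\bE)=c,\qquad 0<c<1,\quad c^2<2\mu,
\end{equation}
and all such pairs $(\mu,c)$ occur.

\begin{thm}\label{main}
Let $\omega$ be any symplectic form on $Z$, normalized as above, and let
$\Gamma=\Gamma(Z,\omega)$.
\begin{enumerate}
\item[i)] $\Gamma$ is generated by elliptic twists. It is trivial if
$c_1\cdot[\omega]=2\mu-c$ is positive. Otherwise it contains five elliptic twists
that generate a free group of rank five.
\item[ii)] The abelianization of $\Gamma$ is free abelian and has a basis of elliptic
twists. Its rank is
\[
r=\begin{cases}
0&\text{if } c<2\mu,\\
5&\text{if } 2\mu\le c<3\mu\text{ and }3c<4\mu+1,\\
21&\text{if } 3\mu\le c<4\mu\text{ and }3c<4\mu+1,\\
\infty&\text{if } c\ge4\mu\text{ or }3c\ge4\mu+1.
\end{cases}
\]
\item[iii)] If $r$ is finite, then $H_2(\Gamma;\zz)=0$, and the twists of the basis
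generate a free group of rank $r$. Its inclusion in $\Gamma$ is an isomorphism modulo
each term of the lower central series.
\end{enumerate}
\end{thm}

The basis is described in \S\ref{s:end}. We do not prove that $\Gamma$ equals this
free subgroup when $r=5$ or $21$, nor that it is finitely generated in those two cases.

\begin{cor}\label{full}
If $c\ge4\mu$ or $3c\ge4\mu+1$, the full group $\pi_0\Symp(Z,\omega)$ is not finitely
generated. This happens for some K\"ahler forms with integral cohomology class.
\end{cor}

Infinitely generated groups $\Gamma(X,\omega)$ were found for K3 surfaces by
Sheridan--Smith \cite{ShS} and Smirnov \cite{S1}, and for blown-up $4$-tori by Smirnov
\cite{S2}. Those examples involve infinitely many homology classes. Here a single
class suffices, because it contains infinitely many non-isotopic braided tori, of the
kind introduced by Fintushel and Stern \cite{FS}.

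The method also settles the symplectic isotopy problem for minimal ruled surfaces,
see Problem 14 in \cite{MS1}.

\begin{thm}\label{minimal}
Let $X$ be an $S^2$-bundle over a closed oriented surface of genus $g\ge2$. Then
$\Gamma(X,\omega)$ is trivial for every symplectic form $\omega$.
\end{thm}

The corresponding statement is known for $g=0$ \cite{AM} and $g=1$ \cite{M2,SS}. For
$g\ge2$, the earlier work \cite{M2,Bu} assumes a lower bound on the area of the base.

As in \cite{AM,M2,SS}, we work with spaces of almost-complex structures. Section 1
extends inflation to singular curves, which determines the classes that tame a given
structure. Section 2 reduces the topology of the loci of $(-1)$-tori to that of
multisections of sphere bundles. Section 3 removes these loci one at a time.

\section{Elliptic twists and the tame cone}

\subsection{Spaces of almost-complex structures.}\label{s:frame}
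Homology has integer coefficients unless otherwise stated, and we identify it with
cohomology by Poincar\'e duality.

Given $(X,\omega)$, consider the space of smooth almost-complex structures tamed by
some symplectic form. Let $\cJ$ be the component containing the $\omega$-tamed ones.
For $\xi\in H^2(X;\rr)$, let $\cJ_\xi\subset\cJ$ be the open set of structures tamed
by a symplectic form in the class $\xi$. Let $\cM_\xi\subset\cM$ be the homotopy
quotients of $\cJ_\xi\subset\cJ$ by $\Diff_0(X)$.

By \cite[Lemma 2.1]{M2}, $\cJ_{[\omega]}$ is equivariantly weakly equivalent to the
space of symplectic forms cohomologous and deformation equivalent to $\omega$. If it
is connected, Moser's theorem makes $\cM_{[\omega]}$ a classifying space for
$\Symp(X,\omega)\cap\Diff_0(X)$, and so
\begin{equation}\label{pi1}
\Gamma(X,\omega)=\pi_1(\cM_{[\omega]}).
\end{equation}

A \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected
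Riemann surface. If the domain has genus $g$, adjunction reads
$c_1\cdot C=C^2+2-2g-2\delta$, where $\delta\ge0$ vanishes only for embedded curves.
Hence
\begin{equation}\label{index}
\ind C=2(c_1\cdot C+g-1)=2(C^2+1-g-2\delta).
\end{equation}
By \emph{general position} we mean the following standard fact \cite{IS,MS2}: after a
small perturbation, a $k$-parameter family of structures has no curves of index less
than $-k$. If the perturbation is confined to an open set, this holds for the curves
that meet that set.

\subsection{Divisors and twists.}\label{s:twist}
Let $A^2=c_1\cdot A=-1$. Denote by $\cD_A$ the set of $J\in\cJ$ admitting an embedded
$J$-holomorphic torus in the class $A$, and also its homotopy quotient in $\cM$. By
positivity of intersections and Gromov compactness, the torus is unique and depends
continuously on $J\in\cD_A$. Its normal Cauchy--Riemann operator is injective
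\cite{HLS}, with a canonically oriented two-dimensional cokernel. So $\cD_A$ is a
co-oriented submanifold of codimension two, locally the zero set of a submersion to
$\rr^2$; see \cite{IS} and \cite[\S1.1]{SS}. It need not be closed. A \emph{meridian}
is the boundary of a small transverse disc.

\begin{lem}\label{transverse}
Let $C$ be an embedded holomorphic torus of square zero, with an integrable
neighbourhood and a holomorphically non-trivial normal bundle $N$. Let $\Delta$ be a
small holomorphic disc crossing $C$ transversally at $p$. The blow-ups at the points
of $\Delta$ form a disc that is positively transverse, at $p$, to the divisor defined
by the strict transform of $C$.
\end{lem}

\begin{proof}
The cokernel for the strict transform is $H^1(C,N(-p))$. The obstruction to following
the centre of the blow-up to first order is the connecting map
$N_p\to H^1(C,N(-p))$. It is a complex isomorphism, since $H^0(C,N)=H^1(C,N)=0$.
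\end{proof}

Suppose $\xi=[\omega]$ and $\xi\cdot A\le0$. Consider a disc in $\cJ$ that is
transverse to $\cD_A$ at its centre and otherwise lies in $\cJ_\xi$. We require that
at the centre the torus be the only curve with $\xi\cdot C\le0$. Join the boundary to
the base point by any path in $\cJ_\xi$. The resulting element of \eqref{pi1} is an
\emph{elliptic twist}. This is the construction of \cite[\S1.1]{SS}, restricted to
discs of this kind. Conjugates of elliptic twists are elliptic twists.

\subsection{Inflation along singular curves.}
Tame inflation along embedded curves is due to McDuff \cite{M2} and Buse \cite{Bu};
the proofs were completed by Chakravarthy, Payette and Pinsonnault \cite{CPP}. We need
it for arbitrary curves. Here $(X,J)$ is any closed almost-complex $4$-manifold with a
Hermitian metric, and $K$ denotes various constants.

\begin{lem}\label{section}
For any curve $C$ there are a smooth Hermitian line bundle $L$ with $c_1(L)=[C]$, a
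unitary connection $\nabla$, and a Lipschitz section $s$ with zero set $C$, such that
$|(\nabla s)^{0,1}|\le K|s|$ almost everywhere.
\end{lem}

\begin{proof}
The estimate is local and does not depend on the choice of $\nabla$.

Let $p$ be one of the finitely many singular points of $C$. Choose a complex line in
$T_pX$ that is tangent to no branch of $C$. There are smooth coordinates $(z,w)$
centred at $p$ in which the discs $z=\mathrm{const}$ are $J$-holomorphic with
holomorphic coordinate $w$, and $z=0$ is tangent to this line \cite[\S5]{Ta}. We may
assume that $J$ is standard at $p$. Each branch has a smooth parametrization
$\zeta\mapsto v\zeta^k+O(|\zeta|^{k+1})$ with $dz(v)\ne0$. Hence, over a small
punctured $z$-disc, $C$ is locally a union of disjoint smooth graphs $w=u_j(z)$, with
$|u_j|\le K|z|$ and $|du_j|\le K$. The function
\[
f(z,w)=\prod_j\big(w-u_j(z)\big)
\]
is single-valued, smooth for $z\ne0$, and extends to a Lipschitz function with zero
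set $C$. At the point $(z,u_j(z))$ the covector $d(w-u_j)$ is $J$-complex linear,
because it kills the tangent line of $C$ and equals $dw$ on the vertical line. This
covector is bounded and independent of $w$. Its $(0,1)$-part at $(z,w)$ is therefore
at most $K|w-u_j(z)|$, and so $|(df)^{0,1}|\le K|f|$.

Along the smooth part of $C$, take a tubular neighbourhood and the tautological section
of the pulled-back complex normal bundle $TX/TC$. Over an annulus in each branch at
$p$, trivialize this bundle by $df$. There the tautological section and $f$ have the
same $1$-jet along $C$, and we join them by a cut-off function. This defines $L$ and
$s$ near $C$. Near a smooth point of $C$ the estimate holds, because $s$ is smooth and
its derivative along $C$ is complex linear and onto.

Finally, near the boundary of this neighbourhood, deform $s$ slightly to a smooth
non-vanishing section. Use it to extend $L$ trivially over the rest of $X$.
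\end{proof}

\begin{thm}[Inflation]\label{inflation}
Let $\omega$ be a symplectic form taming $J$, let $C_1,\dots,C_k$ be distinct curves,
and let $\xi=[\omega]+\sum t_j[C_j]$ with all $t_j>0$. If $\xi\cdot C_j>0$ for every
$j$, then $\xi$ contains a symplectic form taming $J$.
\end{thm}

\begin{proof}
We glue a taming form defined near $C=\bigcup C_j$ into $\omega$. The scheme is
borrowed from the gluing of K\"ahler currents \cite{DP}.

Take a small disc in $C_j$ consisting of smooth points of $C$. Let $\pi_j$ be a
tubular projection onto it whose kernel is $J$-invariant along $C_j$. Let $\sigma_j$
be a non-negative $2$-form with compact support in the disc. For small $\epsilon>0$ we
can scale the $\sigma_j$ so that the closed form
$\eta=\epsilon\omega+\sum\pi_j^*\sigma_j$ has $\int_{C_j}\eta=\xi\cdot C_j$. Since
$d\pi_j$ is complex linear along $C_j$, the form $\eta$ tames $J$ along $C$, and hence
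near $C$.

Take sections $s_j$ from Lemma \ref{section}. On $X\setminus C$ write
\[
\frac1{2\pi}\sum t_j\frac{\nabla s_j}{s_j}=d\varphi+i\alpha,\qquad
\varphi=\frac1{2\pi}\sum t_j\log|s_j|.
\]
Locally, $\alpha$ is a smooth form plus the differential of a Lipschitz function. We
have $d\alpha=-\theta$, where $\theta$ is the smooth curvature form on $X$
representing $\sum t_j[C_j]$. By the lemma, $\alpha+d\varphi\circ J$ is bounded.

The form $\eta-\omega-\theta$ has zero integral over each $C_j$. By continuity of
\v Cech cohomology, it equals $d\gamma$ on a neighbourhood $U$ of $C$. Shrink $U$ so
that $\gamma$ is bounded and $\eta(v,Jv)$, $\omega(v,Jv)$ are at least some $\kappa>0$
for unit vectors $v$. Let $\chi\colon\rr\to[0,1]$ be smooth and non-increasing, equal
to $1$ near $-\infty$, and such that $\chi=\chi(\varphi)$ has support in $U$. Set
\begin{align*}
\Omega&=\omega+\theta+d\big(\chi\gamma+(1-\chi)\alpha\big)\\
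&=(1-\chi)\omega+\chi\eta+|\chi'|\,d\varphi\wedge(\alpha-\gamma).
\end{align*}
This is a closed $L^\infty$ form in the class $\xi$, equal to $\eta$ near $C$. For a
unit vector $v$ put $x=(d\varphi(v)^2+d\varphi(Jv)^2)^{1/2}$. Since
$\alpha-\gamma+d\varphi\circ J$ is bounded,
\[
\big(d\varphi\wedge(\alpha-\gamma)\big)(v,Jv)\ge x^2-Kx\ge-K^2/4,
\]
with $K$ independent of $\chi$. Choose $\chi$ with $|\chi'|K^2/4<\kappa/2$. Then
$\Omega(v,Jv)$ has a positive lower bound almost everywhere on $X$.

It remains to apply de Rham's regularization, that is, to average the pull-backs of
$\Omega$ by diffeomorphisms $C^1$-close to the identity. The result is smooth, closed
and cohomologous to $\Omega$. It still tames $J$, because $\Omega$ is bounded.
\end{proof}

\subsection{A Nakai--Moishezon criterion.}
Let $X$ be $Z$ or an $S^2$-bundle over a surface of positive genus. On $Z$ put
$\bE'=\bF-\bE$. Let $\cC$ be the open convex cone of classes that have positive square
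and are positive on the fiber class $\bF$, and in the case of $Z$ also on $\bE$ and
$\bE'$. It contains the classes of all forms taming structures in $\cJ$.

Every rational class in $\cC$ has a positive multiple with non-zero Gromov invariant.
This is a consequence of Taubes' theorem and the wall-crossing formula, see
\cite[Lemma 2.2]{M1} and \cite{LL}. By Gromov compactness, for \emph{every}
$J\in\cJ$, such a class is a positive combination of $J$-curves.

\begin{thm}\label{NM}
Let $J\in\cJ$ and $\xi\in\cC$. Then $J\in\cJ_\xi$ if and only if $\xi\cdot C>0$ for
every $J$-curve $C$ with $C^2<0$.
\end{thm}

\begin{proof}
Necessity is clear. Conversely, by the light cone lemma, $\xi$ is also positive on
curves with $C^2\ge0$. Taming classes form an open cone, so there is a small taming
form $\omega'$ with $\xi-[\omega']$ a rational class in $\cC$. Write this class as
$\sum t_j[C_j]$ and apply Theorem \ref{inflation}.
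\end{proof}

Li and Zhang asked for criteria of this type, and cases are proved in \cite{LZ,Zh}. A
criterion modelled on Buchdahl's analytic one is given by Wang, Wang and Zhu
\cite[\S5]{WWZ}. We use Theorem \ref{NM} as a tool and claim no priority for its
statement.

\section{Ruled surfaces and their multisections}

\subsection{Negative curves in $Z$.}\label{s:neg}
For every tamed $J$ on $Z$ with $c_1=2\bT-\bE$, the classes $\bE$ and $\bE'$ are
represented by embedded spheres. Their complement is fibered by embedded spheres in the
class $\bF$ \cite[\S3.1]{SS}. Any curve other than these has $C\cdot\bF>0$, so its
domain has positive genus. If $C^2<0$, adjunction shows that its class lies in
\[
\cN=\{A\in H_2(Z): A\cdot\bF>0,\ \ c_1\cdot A\le A^2<0\}.
\]
Call $A\in\cN$ \emph{elliptic} if $c_1\cdot A=A^2=-1$. A curve in an elliptic class is
an embedded torus of index $-2$. By \eqref{index}, curves in the other classes of
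$\cN$ have index at most $-4$.

Put $\bB=2\bT+\bF-2\bE$. For $A=a\bT+b\bF-m\bE$, the elliptic conditions are $a>0$,
$m=2b+1$ and $ab=2b(b+1)$. So the elliptic classes form two series,
\[
A_n=n\bT-\bE,\qquad B_n=n\bB-\bE'\qquad(n\ge1),
\]
which we call the series of $\bE$ and of $\bE'$. Their only common member is
$A_2=B_1=c_1$. We have
\begin{equation}\label{products}
A_n\cdot A_m=B_n\cdot B_m=-1,\qquad A_n\cdot B_m=(n-2)(m-1)-1.
\end{equation}
For $\xi\in\cC$, the numbers $\xi\cdot A_n$ and $\xi\cdot B_n$ increase with $n$ to
infinity. Moreover, if $A\cdot A'\ge1$ for elliptic $A,A'$, then $(A+A')^2\ge0$, and
so $\xi\cdot(A+A')>0$. The set of elliptic classes with $\xi\cdot A\le0$ is therefore
one of
\begin{equation}\label{sets}
\{A_1,\dots,A_k\}\ \ (k\ge0),\qquad \{A_1,B_1,\dots,B_l\}\ \ (l\ge2),\qquad
\{A_1,A_2,A_3,B_2\}.
\end{equation}
In the normalization \eqref{cone},
\begin{equation}\label{areas}
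\omega(A_n)=n\mu-c,\qquad \omega(B_2)=4\mu+1-3c.
\end{equation}

\subsection{Blowing down in families.}
Let $\cG$ be the group of diffeomorphisms of $Z$ acting trivially on homology. Let
$\overline\cM$ be the homotopy quotient by $\cG$ of the space of all tamed structures
with $c_1=2\bT-\bE$, and define $\overline\cD_A\subset\overline\cM$ as before. Thus
$\overline\cM$ classifies smooth families of tamed almost-complex manifolds $Z$ with
marked homology. The space $\cM$ is the covering of $\overline\cM$ associated with the
kernel of $\pi_1\overline\cM\to\pi_0\cG$, and $\cD_A$ is the preimage of
$\overline\cD_A$.

Let $\bE^*$ be $\bE$ or $\bE'$. Contracting it gives a pointed sphere bundle $(X,p)$
over $T^2$, trivial for $\bE$ and non-trivial for $\bE'$. Let $\cH$ be the group of
orientation-preserving diffeomorphisms of $X$ that cover the identity of $T^2$ and fix
$p$.

An \emph{$n$-section} is a closed connected surface $C\subset X$ of square zero that
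contains $p$ and meets each fiber transversally in $n$ points. Write $\cH_C$ for its
stabilizer. Any surface transverse to the fibers is holomorphic for a suitable $J$
preserving the fibers, so it satisfies $C^2=c_1(X)\cdot C$. For $n\ge2$ this forces
$[C]=\frac n2c_1(X)$, and the condition on the square is automatic.

\begin{prop}\label{model}
There is a weak equivalence $\overline\cM\simeq B\cH$. For $A$ in the series of
$\bE^*$, it identifies the inclusion of $\overline\cD_A$ with
$\bigsqcup_C B\cH_C\to B\cH$, where $C$ runs through the $\cH$-orbits of
$(A\cdot\bF)$-sections.
\end{prop}

\begin{proof}
We convert compact families of one kind into families of the other. Each operation is
a bijection, or adds or forgets a contractible choice, or is a deformation that is
stationary where the desired property already holds. Each therefore induces a weak
equivalence of classifying spaces. We keep track of the torus $C$ in the class $A$;
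omitting it gives the first assertion.

\emph{Step 1.} The sphere $\Sigma$ in the class $\bE^*$ meets $C$ transversally at one
point. Choose a holomorphic structure on its normal bundle $\nu$. Choose a germ of
tubular neighbourhood $\nu\to Z$ that has complex linear derivative along $\Sigma$ and
sends one fiber into $C$. These choices are contractible. The total space of $\nu$ is
canonically the blow-up of a complex vector space at the origin, and its complex
structure $I$ agrees with $J$ along $\Sigma$.

Let $\rho$ be a cut-off function equal to $1$ near $\Sigma$ and supported in a thin
neighbourhood. Deform $J$ through
\[
R_t(-R_t^2)^{-1/2},\qquad R_t=(1-t\rho)J+t\rho I,\qquad 0\le t\le1 .
\]
This deformation is $C^0$-small, so it preserves tameness. It keeps $\Sigma$ and $C$
holomorphic, and at its end the tubular neighbourhood is holomorphic. In the same way,
a family of tamed structures on $(X,p)$, with tori through $p$, may be equipped with
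holomorphic germs $T_pX\to X$ that are tangent to the identity and send $T_pC$ into $C$.

\emph{Step 2.} Blowing up and blowing down are inverse operations on these equipped
families. Blowing up preserves tameness: pull back the form, and add a small multiple
of a closed form that is positive on $\Sigma$. After blowing down, $X$ is filled by
disjoint embedded holomorphic spheres of square zero. They are regular \cite{HLS}, so
they form a smooth ruling. A structure with a holomorphic ruling is tamed, by
Thurston's construction \cite[\S2.5]{SS}.

\emph{Step 3.} A tamed structure on $X$ has a unique holomorphic ruling
\cite[Lemma 4.1]{M2}. A holomorphic torus is a branched covering of the base, with
local degrees equal to its local intersection numbers with the fibers. By
Riemann--Hurwitz, it is transverse to the fibers. Conversely, fix a ruling and a
transverse surface $C$. The structures that make them holomorphic, with the given
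orientations, are all tamed. They form a contractible space, because the space of
choices is contractible at each point, both on and off $C$; compare \cite[\S2.5]{SS}.
So we may forget $J$ and retain the ruling.

The base is now a pointed torus with marked first homology. Its identification with
$T^2$ is a contractible choice \cite{EE}. What remains is a bundle with structure
group $\cH$, together with a family of $(A\cdot\bF)$-sections.
\end{proof}

\subsection{Rotating the fibers.}
Let $X=\mathbb P(L\oplus\cc)$ be a sphere bundle over a surface $Y$. A map
$\theta\colon Y\to\rr/\zz$ defines the automorphism $g_\theta$ that multiplies $L$ by
$e^{2\pi i\theta}$. By Smale's theorem $\Diff^+(S^2)\simeq SO(3)$ and obstruction
theory, the group of oriented bundle automorphisms has $\pi_0=H^1(Y;\zz_2)$. The map
$g_\theta$ represents $[\theta]$ mod $2$.

The section $\Sigma$ at infinity is fixed by $g_\theta$. An isotopy from the identity
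to $g_\theta$ would therefore sweep out a map $\Phi$ defined on $\Sigma\times S^1$.
The pull-back of the tangent bundle under $\Phi$ is clutched by $dg_\theta$, so
\begin{equation}\label{w2}
\Phi^*w_2=[\theta]\cup[dt]\pmod 2 .
\end{equation}

\begin{lem}\label{M}
For $Z$, the space $\cM$ is the universal covering of $\overline\cM$. Its deck group
is $\zz_2^2$, and $H_2(\cM)\cong\zz^2$.
\end{lem}

\begin{proof}
Take $\bE^*=\bE$. Then $\cH\simeq SO(2)\times\Map_*(T^2,SO(3))$, so
$\pi_1\overline\cM=H^1(T^2;\zz_2)$ and $\pi_2\overline\cM=\zz\oplus\pi_3(S^3)$. It
remains to show that $\pi_1\overline\cM\to\pi_0\cG$ is injective.

Take $\theta$ vanishing near the image of $p$, so that $g_\theta$ acts on $Z$. Suppose
it is isotopic to the identity there, and let $\Phi\colon T^3\to Z$ be as above. Let
$x_1,x_2$ be a basis of $H^1(Z)$. Then $\Phi^*x_1,\Phi^*x_2,[dt]$ is a basis of
$H^1(T^3)$. Since $\bE\cup x_i=0$, the class $\Phi^*\bE$ is a multiple of
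$\Phi^*(x_1\cup x_2)$. The multiple is zero, because $\bE\cdot\Sigma=0$. As
$w_2(Z)=\bE$ mod $2$, formula \eqref{w2} shows that $[\theta]$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
A negative curve in $X$ maps to the base $Y$ with positive degree. So it has genus at
least two, and index at most $-4$ by \eqref{index}. By Theorem \ref{NM} and general
position, $\cM_{[\omega]}$ is connected and has the same fundamental group as $\cM$.

As in Step 3 above, $\cJ$ is weakly equivalent to a $\Diff_0(X)$-orbit of rulings.
Hence $\pi_1\cM$ is the group of components of the stabilizer of a ruling in
$\Diff_0(X)$. An element of this stabilizer covers a diffeomorphism of $Y$ that is
homotopic, hence isotopic, to the identity. It can thus be deformed within the
stabilizer to some $g_\theta$. The centre of $\pi_1Y$ is trivial, so the projection of
$\Phi$ to $Y$ is homotopic to the projection $Y\times S^1\to Y$. Since $w_2(X)$ is
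pulled back from $Y$, formula \eqref{w2} shows that $[\theta]$ is even. So the
stabilizer is connected.
\end{proof}

\subsection{Multisections of degree at most four.}
We return to $Z$.

\begin{lem}\label{components}
\begin{enumerate}
\item[i)] $\cD_{A_1}$ is connected, and $\pi_1\overline\cD_{A_1}=H^1(T^2)$.
\item[ii)] $\overline\cD_{A_2}$ has three components, one for each connected double
covering of $T^2$. Each is covered by two simply connected components of $\cD_{A_2}$.
\item[iii)] $\cD_{A_3}$ has sixteen components, all simply connected.
\item[iv)] $\cD_{A_4}$ and $\cD_{B_2}$ each have infinitely many components. The
corresponding $4$-sections realize infinitely many conjugacy classes of monodromy
groups in $\Mod(S^2,4)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Proposition \ref{model} and Lemma \ref{M}. The preimage of $B\cH_C$ in $\cM$
has its components indexed by the cokernel of $\pi_0\cH_C\to\pi_0\cH=\zz_2^2$. Their
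fundamental group is the kernel of this map.

i) All sections of square zero are equivalent, and $\cH_C\simeq\Map(T^2,SO(2))$. The
map on $\pi_0$ is reduction mod $2$, which is onto.

ii) A $2$-section reduces the structure group to $O(2)\subset SO(3)$. Fix the
associated double covering and let $\widetilde\zz$ be its sign local system. Then
$H^1(T^2;\widetilde\zz)=H^2(T^2;\widetilde\zz)=\zz_2$. In particular there are at most
two $O(2)$-bundles with this covering.

Choose generators of $\pi_1T^2$ such that the covering is non-trivial along the first
one only. Let $j$ be the half-turn about the axis through $p$, and $h$ a half-turn
about a perpendicular axis. The flat bundles with holonomies $(h,1)$ and $(h,j)$ both
contain the $2$-section $\{\pm p\}$. The first sphere bundle is trivial. The second is
not, since the lifts of $h$ and $j$ to $SU(2)$ anticommute. The automorphism $h$
exchanges the two possible marked points. So each double covering gives exactly one
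$\cH$-orbit in the trivial bundle.

Elements of $\cH_C$ fix $C$ pointwise, whence
$\pi_0\cH_C=H^1(T^2;\widetilde\zz)=\zz_2$. The automorphism $j\in\cH_C$ is non-trivial
in $\pi_0\cH$, because its mapping torus over the first circle is the bundle $(h,j)$.
Thus $\pi_0\cH_C$ injects with index two.

iii) The orientation-preserving diffeomorphisms of $S^2$ fixing three points form a
contractible group. So sphere bundles with a $3$-section correspond to connected triple
coverings of $T^2$. There are four of these, all cyclic. The bundles are flat with
holonomy in $SO(2)$, hence trivial. Deck transformations permute the possible marked
points, and $\cH_C$ is contractible. This gives $4\cdot4$ simply connected components.

iv) View the sphere with four marked points as $(\rr^2/\zz^2)/\pm$. Its mapping class
group is the affine group $V\rtimes PSL_2(\zz)$, where $V\cong\zz_2^2$ consists of the
translations by half-periods \cite[\S2.2]{FM}. Two commuting elements that act
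transitively on the four points define a sphere bundle over $T^2$ with a $4$-section.
The conjugacy class of the group they generate is an invariant of the $4$-section.

For $k\ge1$, let $\beta_k$ have linear part
$\left(\begin{smallmatrix}2k+1&1\\2k&1\end{smallmatrix}\right)$ and translation part
$(0,\frac12)$. It permutes the four points cyclically. The pair $(\beta_k,1)$ defines
a $4$-section of the trivial bundle.

Next let $v_1,v_2$ generate $V$, and let $\psi$ be a hyperbolic matrix congruent to
the identity mod $2$. Then $\psi$ commutes with $V$. On pairs of elements of an abelian
group, $w_2$ of the associated bundle over $T^2$ is bilinear. So $(v_1,v_2\psi^{2k})$
gives the same sphere bundle as $(v_1,v_2)$. That is the non-trivial bundle, since
$v_1,v_2$ act as half-turns about perpendicular axes.

In both cases the monodromy group projects to an infinite cyclic subgroup of
$PSL_2(\zz)$. The absolute trace of its generator tends to infinity with $k$.
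\end{proof}

\subsection{Two holomorphic families.}\label{s:families}
Fix an elliptic curve $Y$. We recall results of Atiyah and Suwa; see \cite{Su} and
\cite[\S2.2]{SS}. There is a unique non-spin geometrically ruled surface over $Y$
without a negative section, namely $X_{\mathcal A}=\mathrm{Sym}^2Y$. A section of
square $1$ passes through each of its points. It has an elliptic fibration with fiber
class $2\bB$. Its only curves in the class $\bB$ are the three reduced double fibers.
Their normal bundles have order two, and they are the three connected double coverings
of $Y$.

The first family, taken from \cite[\S3.2]{SS}, consists of the blow-ups of
$X_{\mathcal A}$ at the points of one fiber $S$ of the ruling, with exceptional class
$\bE'$. It gives a map $S\to\overline\cM$. By Lemma \ref{transverse}, this sphere meets
each component of $\overline\cD_{A_2}$ transversally and positively in two points.

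For the second family, let $L$ run through $\Pic^0(Y)\setminus\{0\}$, with the
Poincar\'e bundle trivialized over $0\in Y$. For $w\in\cc$, let $Z_{L,w}$ be the
blow-up of $\mathbb P(L\oplus\mathcal O)$ at $w\in L_0=\cc$, with exceptional class
$\bE$. The strict transform of the zero section in $Z_{L,0}$ has class $A_1$. By Lemma
\ref{transverse}, the $w$-discs are transverse to $\overline\cD_{A_1}$ at $w=0$.

\begin{lem}\label{ample}
Let $\xi\in\cC$ and $\xi\cdot c_1>0$. Then $\xi$ is positive on all curves in these
two families, except possibly the curve of class $A_1$ in $Z_{L,0}$.
\end{lem}

\begin{proof}
Write $\xi=x\bF+y\bT+z\bB$. Then $2x=\xi\cdot c_1$, $y=\xi\cdot\bE'$ and
$2z=\xi\cdot\bE$ are positive. The classes $\bF$ and $\bT$ are represented by curves of
square zero, so they are nef. It suffices to see that $\bB$ is non-negative on the
curves in question.

On a blow-up of $X_{\mathcal A}$ the class $\bB$ is nef. On $Z_{L,0}$ we use
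$\bB=2A_1+\bF$. Finally, $Z_{L,w}$ with $w\ne0$ is a blow-up of $X_{\mathcal A}$.
Indeed, suppose the surface obtained by contracting $\bE'$ had a negative section.
Since $\bT$ is nef, its strict transform would have class $A_1$. That would give a
nowhere vanishing holomorphic section of $L$.
\end{proof}

\section{Crossing the walls}

\subsection{Chambers.}
A \emph{wall} is a set $A^\perp\cap\cC$ with $A\in\cN$. Walls are locally finite in
$\cC$. Indeed, if $A$ is orthogonal to a point of a fixed compact subset of $\cC$, then
for a Euclidean norm
\[
|A|^2\le K|A^2|\le K|c_1\cdot A|\le K'|A|,
\]
which leaves finitely many $A$. If $A$ is elliptic, no other multiple of $A$ lies in
$\cN$.

Let $\xi=[\omega]$. By Theorem \ref{NM}, the space $\cJ_\xi$ and the notion of an
elliptic twist depend only on the set $\{A\in\cN:\xi\cdot A\le0\}$. This set does not
change if we replace $\xi$ by $\xi-\epsilon\bF$ for small $\epsilon>0$ and then perturb
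it slightly. So we may assume that $\xi$ lies on no wall, and that the ray
$\xi_t=\xi+t\bF$, $t\ge0$, meets the walls one at a time.

The open sets $\cM_{\xi_t}$ increase with $t$. They exhaust $\cM$. For if $J$ is tamed
by a form in the class $\xi'$, the classes of $J$-curves with $\xi\cdot C\le0$ define
walls that meet the segment $[\xi,\xi']$. There are finitely many such classes, and
$\xi_t$ is positive on them for large $t$.

We descend along the ray. At a given wall, let $\cM_-\subset\cM_+$ be the spaces just
after and just before the crossing.

\begin{lem}\label{wall}
\begin{enumerate}
\item[i)] If the wall is not that of an elliptic class, the pair $(\cM_+,\cM_-)$ is
$3$-connected.
\item[ii)] At the wall of an elliptic class $A$, the complement of $\cM_-$ in $\cM_+$
is $\cD=\cD_A\cap\cM_+$. The inclusion $\cD\to\cD_A$ is a bijection on components. If
$A$ has negative product with every elliptic class crossed earlier, it also induces
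isomorphisms on $\pi_1$.
\item[iii)] In case ii), $\pi_1\cM_-\to\pi_1\cM_+$ is onto. Its kernel is normally
generated by meridians, one for each component of $\cD$. There is an exact sequence
\begin{equation}\label{gysin}
H_1(\cD)\to H_2(\cM_-)\to H_2(\cM_+)\to H_0(\cD)\to H_1(\cM_-)\to H_1(\cM_+)\to0 .
\end{equation}
The first map sends a loop to the boundary of its tubular neighbourhood, the third is
intersection, and the fourth sends a point to its meridian.
\end{enumerate}
All the spaces $\cM_{\xi_t}$ are connected.
\end{lem}

\begin{proof}
In i) we remove only structures with a curve of index at most $-4$, so general
position applies. In ii) the complement is given by Theorem \ref{NM}. A structure in
$\cD_A\setminus\cD$ has a second curve, in a class crossed earlier, of index at most
$-2$. Under the additional hypothesis, positivity of intersections shows that this class
is not elliptic, so the index is at most $-4$. Apply general position, perturbing away
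from the torus.

Since $\cM_-$ is open, $\cD$ is closed in $\cM_+$. It is locally flat, co-oriented and
of codimension two. So iii) follows from transversality and the Thom isomorphism;
compare \cite{AM,AGK}. Connectedness follows from that of $\cM$, since only curves of
index at most $-2$ are ever excluded.
\end{proof}

\subsection{The first two elliptic walls.}
By \eqref{sets}, these are the walls of $A_1$ and $A_2$, in this order. Before the
first of them, Lemmas \ref{M} and \ref{wall} give $\pi_1=1$ and $H_2\cong\zz^2$.

\begin{lem}\label{first}
After the wall of $A_1$ we have $\pi_1\cM_-=1$ and $H_2(\cM_-)\cong\zz$.
\end{lem}

\begin{proof}
We use a circle action, as in \cite[\S2.7]{SS}. By Lemma \ref{ample}, the surfaces
$Z_{L,w}$ lie in the image of $\cM_+$ in $\overline\cM$, and in that of $\cM_-$ when
$w\ne0$. Scalar multiplication on $L$ identifies $Z_{L,w}$ with $Z_{L,1}$ for $|w|=1$,
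simultaneously for all $L$. So the family over
$(\Pic^0(Y)\setminus\{0\})\times\{|w|=1\}$ is pulled back from the first factor. In
particular the meridian is null-homotopic. As $\cD$ is connected, $\pi_1\cM_-=1$.

A loop in $\overline\cD_{A_1}$ is classified by the clutching function of the normal
bundle of the section. Hence loops in $\Pic^0(Y)\setminus\{0\}$ realize all of
$\pi_1\overline\cD_{A_1}=H^1(T^2)$. Those that lift to $\cD$ generate $H_1(\cD)$, by
Lemma \ref{wall} ii). Over such a loop, the torus $|w|=1$ maps to $\cM_-$ through a
circle, up to homotopy. The first map in \eqref{gysin} therefore vanishes, and we are
left with $0\to H_2(\cM_-)\to\zz^2\to\zz\to0$.
\end{proof}

\begin{lem}\label{second}
After the wall of $A_2$ we have $H_2(\cM_-)=0$ and
$H_1(\cM_-)=\zz^6/\zz(1,\dots,1)$. The generators are the meridians of the six
components of $\cD_{A_2}$.
\end{lem}

\begin{proof}
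By Lemma \ref{ample}, the sphere $S$ of \S\ref{s:families} lifts to $\cM_+$. Its total
intersection number with $\cD$ is six. The deck group of $\cM\to\overline\cM$ preserves
total intersection numbers, so it acts trivially on $H_2(\cM_+)\cong\zz$. It also
exchanges the two components over each component of $\overline\cD_{A_2}$. Their
intersection numbers with $S$ are thus equal, and they add up to two.

It follows that $H_2(\cM_+)\to H_0(\cD)=\zz^6$ is injective, with image generated by
$(1,\dots,1)$. By Lemmas \ref{components} and \ref{wall}, $H_1(\cD)=0$. Now apply
\eqref{gysin}.
\end{proof}

\subsection{A supply of twists.}
A meridian found at one wall need not survive to $\cM_\xi$, since the divisors removed
later may accumulate on the earlier one. The next lemma shows that it can be chosen to
survive, even in a one-parameter family.

\begin{lem}\label{supply}
Let $A\ne A_1$ be elliptic, with $\xi\cdot A\le0$. Let $P$ be a point or a circle, and
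$\Delta$ a disc. Every map $P\to\cD_A$ is homotopic to the restriction to $P\times0$ of
a family over $P\times\Delta$ with the following properties. The discs $t\times\Delta$
are transverse to $\cD_A$ at their centres. The only curves in the family with
$\xi\cdot C\le0$ are the tori of class $A$ over $P\times0$.
\end{lem}

\begin{proof}
Take $\bE^*=\bE'$ if $\xi\cdot B_2\le0$ and $A$ is in the series of $\bE'$. Otherwise
take $\bE^*=\bE$. In both cases $A$ is in the series of $\bE^*$. By homotopy lifting,
we may work in $\overline\cM$. By Proposition \ref{model}, the map is then described by
a family of sphere bundles $X_t$ with multisections $C_t\ni p_t$.

Choose structures $J_t$ with holomorphic fibers, for which a closed neighbourhood $U_t$
of $C_t$ is a disc bundle in a flat unitary line bundle, the discs lying in the fibers.
We arrange that the holonomy has infinite order for all $t$. This is possible because
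the torsion characters form a countable subset of a $2$-torus, and $\dim P\le1$. By the
maximum principle, a curve in $U_t$ is a leaf of the flat connection. So $C_t$ is the
only curve in $U_t$.

Blow up $X_t$ at the points $z$ of a small disc $\Delta$ through $p_t$ in the fiber.
Transversality follows from Lemma \ref{transverse}. Now perturb $J_t$ outside $U_t$. By
general position, the only negative curves over $P\times0$ are the torus $C$ of class
$A$ and the two exceptional spheres. Since $\dim(P\times\Delta)\le3$, every negative
curve over $P\times\Delta$ is an exceptional sphere or lies in an elliptic class.

We claim that it suffices to shrink $\Delta$. If not, there are parameters
$(t_k,z_k)\to(t,0)$ with $z_k\ne0$, carrying tori in a fixed elliptic class $A'$ with
$\xi\cdot A'\le0$. A subsequence of these tori converges to a connected holomorphic
cycle $D$ in the class $A'$. As $D^2<0$, the class $A'$ is negative on some component of
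$D$, which must be a negative curve. It is non-negative on $\bE$ and $\bE'$. Hence $D$
contains $C$, and $A\cdot A'<0$. Also $A'\cdot\bF\ge A\cdot\bF\ge2$, so $A'\ne A_1$.

By \eqref{products}, $A$ and $A'$ then belong to a common series. Let $\Sigma$ be the
exceptional sphere of that series. The class of $C+\Sigma$ is orthogonal to $C$,
$\Sigma$ and $D$. Thus any other component of $D$ is disjoint from $C\cup\Sigma$. Since
$D$ is connected, it is supported on $C\cup\Sigma$. In particular, $A'+[\Sigma]$ is an
integer multiple of $A+[\Sigma]$.

If $A'$ is in the series of $\bE^*$, we may take $[\Sigma]=\bE^*$. Then for large $k$
the tori project to curves in $U_{t_k}$ passing through $z_k$, which is impossible.
Otherwise $A=A_2$. By our choice of $\bE^*$ and by \eqref{sets}, we then have
$\bE^*=\bE'$ and $A'=A_3$. But $3\bT$ is not an integer multiple of $2\bT$.
\end{proof}

\subsection{Counting the twists.}\label{s:end}

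\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pi1} and Lemma \ref{wall}, $\Gamma=\pi_1\cM_\xi$. If $c<2\mu$, the ray
crosses no elliptic wall except possibly that of $A_1$. So $\Gamma=1$, by Lemmas
\ref{M} and \ref{first}. Assume now that $c\ge2\mu$.

For each elliptic $A\ne A_1$ with $\xi\cdot A\le0$, and each component of $\cD_A$,
Lemma \ref{supply} and Theorem \ref{NM} give an elliptic twist in $\Gamma$. At the wall
of $A$ it maps to a meridian of that component. By Lemma \ref{wall}, the quotient of
$\pi_1\cM_{\xi_t}$ by the normal closure of the images of these twists does not change
at the wall of $A_2$ or at any later wall. Before the wall of $A_2$ it is trivial. So
these twists and their conjugates generate $\Gamma$.

Discard one of the six twists for $A_2$. \emph{We claim that the remaining twists form a
basis of $H_1(\Gamma)$.} By Lemma \ref{second} and \eqref{gysin}, it is enough to show
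that $H_2(\cM_+)\to H_0(\cD)$ vanishes at each elliptic wall after that of $A_2$. This
holds if $H_2(\cM_\xi)\to H_2(\cM_+)$ is onto, which we prove by induction along the ray.

At the first such wall $H_2(\cM_+)=0$, by Lemma \ref{second}. Suppose surjectivity holds
at the wall of $A$, and that another elliptic wall follows. By \eqref{products} and
\eqref{sets}, $A$ has negative product with all earlier elliptic classes: the only pair
with non-negative product is $\{A_3,B_2\}$, and no elliptic wall follows both of them.
Hence $H_1(\cD)=H_1(\cD_A)$. Lemma \ref{supply}, with $P$ a circle, shows that the image
of $H_1(\cD)\to H_2(\cM_-)$ is generated by tori $P\times\partial\Delta$ lying in
$\cM_\xi$. By \eqref{gysin} and the inductive hypothesis,
$H_2(\cM_\xi)\to H_2(\cM_-)$ is onto. Non-elliptic walls do not change $H_2$, so the
induction is complete.

The rank is now read off from Lemma \ref{components} and \eqref{areas}. The class $A_2$
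contributes $5$, the class $A_3$ contributes $16$, and each of $A_4$ and $B_2$
contributes infinitely many basis elements. This proves ii).

Suppose $r$ is finite. Then $H_2(\cM_\xi)=0$. For $r=5$ this is Lemma \ref{second}, and
for $r=21$ it follows from \eqref{gysin} and $H_1(\cD_{A_3})=0$. Hopf's theorem gives
$H_2(\Gamma)=0$. Stallings' theorem \cite{St} states that a homomorphism which is
bijective on $H_1$ and onto on $H_2$ is an isomorphism modulo each term of the lower
central series. Apply it to the map from the free group on our basis to $\Gamma$. Free
groups are residually nilpotent, so this map is injective. This proves iii).

The same argument applies to the group $\pi_1\cM_-$ of Lemma \ref{second}. So for any
$r>0$, the five twists for $A_2$ freely generate a subgroup of this quotient of
$\Gamma$, and hence of $\Gamma$ itself. This completes i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
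A symplectomorphism fixes $c_1$ and permutes $\bE$ and $\bE'$. So the subgroup
$G\subset\pi_0\Symp(Z,\omega)$ acting trivially on $H_2(Z)$ has index at most two.
Suppose $G$ is finitely generated. By Lemma \ref{M}, the action
$G/\Gamma\to GL_2(\zz)$ on $H_1(Z)$ has finite kernel. As $GL_2(\zz)$ is virtually
free, $G/\Gamma$ is finitely presented. Thus $\Gamma$ is the normal closure in $G$ of a
finite set, and the group of coinvariants $H_1(\Gamma)_G$ is finitely generated.

Let $A$ be the first of $A_4,B_2$ whose wall the ray crosses. At this wall we have an
exact sequence of $G$-modules
\[
0\to H_0(\cD_A)\to H_1(\cM_-)\to H_1(\cM_+)\to0 .
\]
Its middle term is a quotient of $H_1(\Gamma)$, and its last term is $\zz^5$ or
$\zz^{21}$. So the outer terms of the exact sequence
\[
H_1\big(G;H_1(\cM_+)\big)\to H_0(\cD_A)_G\to H_1(\cM_-)_G
\]
are finitely generated. Hence $G$ has finitely many orbits on the components of
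$\cD_A$. But diffeomorphisms preserve the conjugacy class of the monodromy group of the
$4$-section. This contradicts Lemma \ref{components} iv).

For the last assertion take $\xi=20\bT+\bF-4\bE$, which lies in $\cC$ and has
$\xi\cdot A_4=0$. We check that $\xi$ is ample on $Z_{L,1}$ when $L$ has infinite order.
Let $a\bT+b\bF-m\bE\in\cN$ be the class of a curve. Then $b\ge0$, since $\bT$ is nef, and
the definition of $\cN$ gives $m(m-1)\le2b(a-1)$. If $b=0$, then $m=1$, and the curve
would be a closed leaf of the flat bundle $L$ off the zero section, which is impossible.
So $b\ge1$. The pairing $a+20b-4m$ with $\xi$ is then positive for $m\le1$. For $m\ge2$
we have $m^2<4ab$, so $a+20b\ge2\sqrt{20ab}>4m$. The classical Nakai--Moishezon
criterion now shows that $\xi$ is ample.
\end{proof}

\end{document}
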